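\documentclass[11pt]{amsart}

\usepackage{a4wide, amsmath, amssymb, mathptmx, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\cEnd}{{\mathop{\mathcal{E}nd}\,}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

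\begin{document}

\title{On existence of semistable sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to Bogomolov's inequality on complex surfaces of general type with a smooth connected canonical curve. For every rank, determinant and polarization, slope semistable sheaves exist as soon as the expected dimension of their moduli space is non-negative. The same argument recovers the known result for K3 and abelian surfaces, without deforming the surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective surface with an ample divisor $H$. Fix an integer $r\ge 2$ and a line bundle $L$, and let $M(c)$ be the moduli scheme of Gieseker $H$-semistable sheaves of rank $r$ with determinant $L$ and second Chern class $c$. The boundedness theorem makes $M(c)$ projective, and Bogomolov's inequality says that it is empty unless $\Delta=2rc-(r-1)L^2$ is non-negative (see \cite{La} for short proofs of boundedness and of the inequality). The expected dimension of $M(c)$ is
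$$d(c)=2rc-(r-1)L^2-(r^2-1)\chi(\cO_X).$$
Deformation theory bounds the dimension of the stable locus from below by $d(c)$, but it does not produce a single point of this locus. Our main result is the following existence theorem.

\begin{theorem}\label{main}
Assume that $|K_X|$ contains a smooth connected curve of genus at least $2$, or that $K_X$ is trivial. If $d(c)\ge 0$ then for every ample divisor $H$ there exists a slope $H$-semistable torsion free sheaf on $X$ of rank $r$ with determinant $L$ and second Chern class $c$.

In particular, if $r$ and $LH$ are coprime then the moduli space of stable sheaves $M(c)$ is non-empty whenever its expected dimension is non-negative.
\end{theorem}

The assumption holds for all surfaces of general type with globally generated canonical bundle, and for all smooth surfaces of degree at least $4$ in $\PP^3$. There is no restriction on the irregularity or on the Picard group. Theorem \ref{general} gives a version for an arbitrary surface with $p_g>0$, with a correction term that does not depend on $H$.

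Existence of stable bundles for large $c$ was established by M.~Maruyama, C.~Taubes \cite{Ta}, D.~Gieseker \cite{Gi}, I.~Artamkin \cite{Ar}, W.-P.~Li and Z.~Qin \cite{LQ}, and others; see \cite[Chapter 5]{HL}. For arbitrary $r$ and $L$ the bounds given by the algebraic constructions depend on the polarization. Exact answers are known for special surfaces, notably for $\PP^2$ by J.-M.~Dr\'ezet and J.~Le Potier \cite{DL}, and for K3 and abelian surfaces by S.~Mukai, S.~Kuleshov and K.~Yoshioka (see \cite{Yo}). So Theorem \ref{main} is not new when $K_X$ is trivial. On regular surfaces of general type, non-emptiness in rank $2$ can be read off from Witten's formula for Donaldson invariants, proven for projective surfaces in \cite{GNY}. A higher rank formula was predicted in \cite{MM}, and in ranks $2$ and $3$ formulas of this kind were used in \cite{BGJK} to bound second Chern classes of Azumaya algebras. We know of no earlier result that reaches the bound $d(c)\ge 0$ in all ranks on this class of surfaces. Our proof uses neither these formulas nor virtual classes.

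We start with very large $c$ and lower it by one at a time, each time passing to sheaves that are not locally free. Such a descent was used by K.~O'Grady \cite{OG2} to study $M(c)$ for $c\gg0$. The new point is an exact account of how long it can be continued. Each $x\in X$ defines a class $\mu(\delta_x)\in H^2(B,\cO_B)$ on the base $B$ of a family of sheaves. We show that $\mu(\delta_x)^r$ vanishes where the sheaves are locally free at $x$. So each step of the descent costs at most $r$ powers of this class, while it lowers $d(c)$ by $2r$. It remains to show that $\mu(\delta_x)^{\lfloor d(c)/2\rfloor}\ne0$ for some large $c$. For this we use the holomorphic $2$-forms on $M(c)$ studied by Mukai \cite{Mu}, A.~Tyurin and O'Grady \cite{OG1}.

The vanishing of $\mu(\delta_x)^r$ is a geometric form of the relation $S^N=0$ found by F.~Cachazo, M.~Douglas, N.~Seiberg and E.~Witten in supersymmetric $SU(N)$ gauge theory \cite{CDSW}. That theory was related to surfaces with a holomorphic $2$-form in \cite{Wi}. It also suggested the proof of Proposition \ref{change}, which is modelled on the Konishi anomaly. No result from physics is used below.

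\section{Preliminaries}

Throughout the paper $X$, $H$, $r$ and $L$ are fixed. We write $p$ and $q$ for the projections from a product $B\times X$ to $B$ and to $X$. The subscript $0$ denotes the traceless part, and $\ad G=(\cEnd G)_0$ for a vector bundle $G$. The symbol $\doteq$ means equality up to a non-zero constant.

\subsection{Families of sheaves}

By a \emph{family} over a smooth connected projective variety $B$ we mean a $B$-flat coherent sheaf $\cE$ on $B\times X$ whose fibers $\cE_b$ are slope $H$-semistable torsion free sheaves of rank $r$ with determinant $L$. Then $\det\cE=p^*N\otimes q^*L$ for a line bundle $N$ on $B$. Donaldson's map $\mu\colon H^2(X,\CC)\to H^2(B,\CC)$ is defined by
$$\mu(\alpha)=\frac1{2r}\,p_*(\Delta(\cE)\cdot q^*\alpha),\qquad \Delta(\cE)=c_1(\cE)^2-2r\ch_2(\cE).$$
It preserves Hodge types and it commutes with complex conjugation and with pull-back of families. We identify $H^{0,j}$ with $H^j(\cO)$. For $\alpha\in H^2(X,\cO_X)$ we have $L\alpha=0$, so $\mu(\alpha)=-p_*(\ch_2(\cE)\cdot q^*\alpha)$.

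Let $x\in X$ and choose a basis $v_1,v_2$ of $T_xX$. Evaluation of $2$-forms on $v_1\wedge v_2$ defines a class
$$\delta_x\in H^0(X,K_X)^*=H^2(X,\cO_X).$$
For a perfect complex $\cF$ on $B\times X$ we consider the functor $\Phi_{\cF}=Rp_*(\cF\otimes^L q^*(-))$, and we set $\cF_x=\Phi_{\cF}(\CC_x)$, where $\CC_x$ is the skyscraper sheaf. Since $T_xX=\Ext^1(\CC_x,\CC_x)$, we get classes
$$a_i=\Phi_{\cF}(v_i)\in\Ext^1_B(\cF_x,\cF_x).$$
These are the Kodaira--Spencer classes of $\cF$, viewed as a deformation of $\cF_x$ parametrized by $X$.

\begin{lemma}\label{trace}
In $H^2(B,\cO_B)$ we have $p_*(\ch_2(\cF)\cdot q^*\delta_x)\doteq\tr(a_1a_2)$.
\end{lemma}

\begin{proof}
Consider the component of $\ch_2(\cF)$ in $H^2(B\times X,q^*K_X)$. Both pairing with $\delta_x$ and restriction to $B\times\{x\}$ see only its K\"unneth component in $H^2(\cO_B)\otimes H^0(K_X)$, and both evaluate the second factor at $x$. Now $2\ch_2(\cF)$ is the trace of the square of the Atiyah class (see \cite[10.1]{HL}). The $q^*\Omega_X$-component of this class restricts on $B\times\{x\}$ to $\pm(a_1v_1^*+a_2v_2^*)$. Since $\tr(a_2a_1)=-\tr(a_1a_2)$, the lemma follows.
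\end{proof}

\subsection{Moduli spaces for large second Chern class}

We need the following known facts. The first two are due to Gieseker--Li and O'Grady (see \cite{GL}, \cite[Theorems B and D]{OG2} and \cite[Chapters 5 and 9]{HL}). The third is in \cite[4.6]{HL}. The last is due to Le Potier and J.~Li (see \cite{Li} and \cite[8.2 and 8.3]{HL}).

\begin{theorem}\label{known}
Fix a line bundle $N$ on $X$ and an integer $m$. For all sufficiently large $c$ the following hold.
\begin{enumerate}
\item $M(c)$ is irreducible of dimension $d(c)$, and its general point is a slope stable vector bundle.
\item The stable sheaves $E$ with $\Hom(E,E\otimes N)_0\ne0$ form a subset of $M(c)$ of codimension at least $m$.
\item If $r\chi(\cO_X)+\frac12L(L-K_X)-c$ is coprime to $r$, then all points of $M(c)$ are stable and there is a universal sheaf.
\item There is a semiample line bundle on $M(c)$ whose associated morphism is injective on the set of slope stable vector bundles. On the base of any family of Gieseker semistable sheaves, its first Chern class is a positive multiple of $\mu(H)$.
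\end{enumerate}
\end{theorem}

\subsection{Cup products and supports}

In the next lemma cohomology is taken in the analytic topology.

\begin{lemma}\label{support}
Let $B$ be a smooth projective variety and let $Z\subset B$ be the image of a morphism $f\colon B'\to B$, where $B'$ is smooth and projective (possibly empty or disconnected). Let $F$ be a vector bundle on $B$. If $u\in H^i(B,F)$ vanishes on $B\setminus Z$ and $w\in H^j(B,\cO_B)$ satisfies $f^*w=0$, then $uw=0$.
\end{lemma}

\begin{proof}
Regard $w$ as a class in $H^{0,j}(B)\subset H^j(B,\CC)$. By \cite[Proposition 8.2.7]{De}, the maps from $H^j(B,\CC)$ to $H^j(Z,\CC)$ and to $H^j(B',\CC)$ have the same kernel. So $w$ vanishes in $H^j(V,\CC)$ for some open neighbourhood $V$ of $Z$, and hence also in $H^j(V,\cO_V)$. Thus $u$ and $w$ come from cohomology with supports in the disjoint closed sets $Z$ and $B\setminus V$.
\end{proof}

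\section{Existence of semistable sheaves}

\subsection{A relation for vector bundles}

The following lemma is the relation of \cite{CDSW} in the form that we need. We derive it from the Cayley--Hamilton theorem, as in Rosset's proof of the Amitsur--Levitzki identity \cite{Ro}.

\begin{lemma}\label{CDSW}
Let $V$ be a holomorphic vector bundle of rank $r$ on a complex manifold $U$. Assume that $a_1,a_2\in H^1(U,\cEnd V)$ satisfy $\tr a_1=0$ and $a_1^2=a_1a_2+a_2a_1=0$. Then $S=\tr(a_1a_2)$ satisfies $S^r=0$ in $H^{2r}(U,\cO_U)$.
\end{lemma}

\begin{proof}
Adjoin an odd variable $\epsilon$ and set $A=a_1a_2+\epsilon a_1$. If we represent $a_1$ and $a_2$ by Dolbeault forms, then $A$ is locally a matrix with even, hence commuting, entries. So
$$\sum_{j=0}^r(-1)^je_jA^{r-j}=0,$$
where $e_j$ is expressed through $\tr A,\dots,\tr A^j$ by Newton's formulas. This identity passes to cohomology. There we have $A^2=0$ and $\tr A=S$, so $e_j=S^j/j!$. The identity becomes
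$$S^r\cdot\id_V=rS^{r-1}(a_1a_2+\epsilon a_1).$$
The coefficient of $\epsilon$ gives $S^{r-1}a_1=0$. Now multiply by $a_2$ and take the trace.
\end{proof}

\subsection{Lowering the second Chern class}

\begin{proposition}\label{descent}
Let $x\in X$ and $k\ge r$. If there is a family of sheaves with second Chern class $c$ for which $\mu(\delta_x)^k\ne0$, then there is a family of sheaves with second Chern class $c-1$ for which $\mu(\delta_x)^{k-r}\ne0$.
\end{proposition}

\begin{proof}
Let $\cE$ be the given family and let $B$ be its base. Since its fibers are torsion free sheaves on a smooth surface, there is a locally free resolution
$$0\to F_1\stackrel{\partial}{\longrightarrow}F_0\to\cE\to0$$
that stays exact on every fiber. Let $Z\subset B$ be the set of $b$ such that $\cE_b$ is not locally free at $x$. This is the closed set where $\partial(b,x)$ is not injective.

Over $B\setminus Z$ the complex $\cE_x$ is a vector bundle of rank $r$. Any linear combination of the classes $a_1,a_2$ is the Kodaira--Spencer class of a deformation of this bundle over a smooth curve germ in $X$. Its square is the obstruction to extending the deformation to second order, so it is zero. Its trace is the Kodaira--Spencer class of the determinant, which is zero as $\det\cE=p^*N\otimes q^*L$. By Lemmas \ref{trace} and \ref{CDSW} we get
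$$\mu(\delta_x)^r|_{B\setminus Z}=0.$$

Pairs $(b,\ell)$, where $\ell$ is a line in the kernel of $\partial(b,x)$, form a projective scheme with image $Z$ in $B$. Apply Lemma \ref{support} to the disjoint union of resolutions of its irreducible components, with $u=\mu(\delta_x)^r$ and $w=\mu(\delta_x)^{k-r}$. Since $uw\ne0$, one of these resolutions $f\colon B'\to B$ satisfies $f^*w\ne0$. In particular, $Z$ is not empty.

We pull back $\cE$, $F_0$ and $F_1$ to $B'\times X$ and keep the same names. Let $i\colon B'\to B'\times X$ be the inclusion of $B'\times\{x\}$. By construction there is a line subbundle $\ell\subset i^*F_1$ killed by $\partial$. The normal bundle of $i$ is trivial of rank $2$, so $\Ext^1(i_*\ell,F_j)=0$ and $\Ext^2(i_*\ell,F_j)=\Hom(\ell,i^*F_j)$. Therefore
$$\Ext^1(i_*\ell,\cE)=\ker\big(\Hom(\ell,i^*F_1)\to\Hom(\ell,i^*F_0)\big),$$
compatibly with restriction to points of $B'$. So the inclusion of $\ell$ defines an extension
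$$0\to\cE\to\cE'\to i_*\ell\to0$$
of $B'$-flat sheaves that is non-split on every fiber. A non-zero torsion subsheaf of $\cE'_b$ would split it, so $\cE'_b$ is torsion free. It agrees with $\cE_b$ outside of $x$, so it is slope semistable with determinant $L$.

Thus $\cE'$ is a family, and $\ch_2(\cE')=\ch_2(\cE)+[B'\times\{x\}]$. Its fibers have second Chern class $c-1$. The class $[B'\times\{x\}]$ does not contribute to $\mu$, so for $\cE'$ we have $\mu(\delta_x)^{k-r}=f^*w\ne0$.
\end{proof}

\subsection{The rank of a two-form on the moduli space}\label{setup}

Let $\theta$ be a non-zero holomorphic $2$-form on $X$ and let $C$ be its divisor of zeros. Set
$$h=h(C)=\min_G\ h^0(C,\ad G\otimes K_X|_C),$$
where $G$ runs over the rank $r$ vector bundles on $C$ with determinant $L|_C$. If $C$ is empty then $h=0$.

Choose $c$ so that $n=d(c)\ge h+3$, Theorem \ref{known} holds with $N=K_X^{\otimes2}$ and $m=h+3$, and the coprimality condition in its part (3) is satisfied. Such $c$ can be taken arbitrarily large. Let $U\subset M(c)$ be the open set of sheaves $E$ with $\Hom(E,E\otimes K_X^{\otimes2})_0=0$. For these sheaves multiplication by $\theta$ shows that $\Hom(E,E\otimes K_X)_0=0$. So $\Ext^2(E,E)_0=0$ and $U$ is smooth. Let $B\to M(c)_{\rm red}$ be a resolution of singularities that is an isomorphism over $U$, and let $\cE$ be the pull-back of a universal sheaf. Put
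$$\cA=R\mathcal{H}om(\cE,\cE)_0\quad\hbox{and}\quad\sigma=\mu(\theta)\in H^0(B,\Omega_B^2).$$

Over $U$ the Kodaira--Spencer map and relative Serre duality give isomorphisms
$$\Phi_{\cA}(\cO_X)=T_U[-1]\quad\hbox{and}\quad\Phi_{\cA}(K_X)=\Omega_U[-1].$$
Multiplication by $\theta$ corresponds to the form $(\xi_1,\xi_2)\mapsto\int_X\theta\cdot\tr(\xi_1\xi_2)$, which is $\sigma$ up to a non-zero constant (see \cite[10.2 and 10.3]{HL}). So the sequence $0\to\cO_X\to K_X\to K_X|_C\to0$ gives
\begin{equation}\label{cone}
\Phi_{\cA}(K_X|_C)|_U\simeq W:=[T_U\stackrel{s}{\longrightarrow}\Omega_U],\qquad s(\xi)=\iota_\xi\sigma,
\end{equation}
where $W$ lies in degrees $0$ and $1$. Up to constants, the natural maps $\Omega_U[-1]\to W\to T_U$ are induced by $K_X\to K_X|_C\to\cO_X[1]$.

\begin{lemma}\label{rank}
At a general point of $B$ the form $\sigma$ has rank $n-h$. In particular, $n-h=2k$ for an integer $k$, and we have $\sigma^k\ne0$ and $\sigma^{k+1}=0$.
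\end{lemma}

\begin{proof}
Let $E\in U$ be a vector bundle. By (\ref{cone}) the kernel of $\sigma$ at $E$ is $H^0(C,\ad E\otimes K_X|_C)$. So we need to deform $E$ in such a way that this space has dimension $h$.

Since $C$ has dimension at most one, any rank $r$ bundle on $C$ with determinant $L|_C$ becomes, after a twist by $tH$ with $t\gg0$, an extension of $L(rtH)|_C$ by $\cO_C^{r-1}$. So any two such bundles lie in a family parametrized by an affine space. Hence $E|_C$ has arbitrarily small deformations with fixed determinant that attain the minimum $h$. The deformation spaces of $E$ and of $E|_C$ with fixed determinant are smooth. The restriction map between them is a submersion, because $H^2(\ad E(-C))$ is dual to $H^0(\ad E\otimes K_X^{\otimes2})=0$. So these small deformations lift to deformations of $E$.
\end{proof}

\subsection{Change of the two-form}

Conjugating, we obtain $\mu(\bar\theta)^k\ne0$. To apply Proposition \ref{descent} we need to replace $\bar\theta$ by a class $\delta_x$. We keep the notation of the previous subsection. For $h=0$ the next lemma says only that the Pfaffian of $s$ acts on $W$ by a null-homotopic map.

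\begin{lemma}\label{pfaffian}
Let $\lambda\in H^1(U,\Omega_U)$, and let $\alpha\colon F\to W$ and $\beta\colon W\to F'$ be morphisms in $D^b(U)$. Assume that the compositions
$$F\stackrel{\alpha}{\longrightarrow}W\to T_U\stackrel{\lambda}{\longrightarrow}\cO_U[1]\quad\hbox{and}\quad
\cO_U[-2]\stackrel{\lambda}{\longrightarrow}\Omega_U[-1]\to W\stackrel{\beta}{\longrightarrow}F'$$
are zero. Then the product of $\lambda^h\sigma^k\in H^h(U,K_U)$ with $\beta\alpha$ is zero in $\Hom(F,F'\otimes K_U[h])$.
\end{lemma}

\begin{proof}
We identify $\Omega_U^{n-1}$ with $T_U\otimes K_U$ by contraction. For local $1$-forms $\lambda_1,\dots,\lambda_h$ and $\eta$ put
$$P=\lambda_1\cdots\lambda_h\sigma^k,\qquad w_j=(-1)^{j-1}\lambda_1\cdots\widehat{\lambda_j}\cdots\lambda_h\sigma^k,\qquad\Pi(\eta)=(-1)^hk\,\lambda_1\cdots\lambda_h\,\eta\,\sigma^{k-1}.$$
Expanding $\iota_\xi P$ gives the first of the identities
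$$P\xi=\sum_j\lambda_j(\xi)w_j+\Pi(s(\xi)),\qquad P\eta=\sum_j\eta(w_j)\lambda_j+s(\Pi(\eta)).$$
The second is its transpose, as both $s$ and $\Pi$ are skew. Since $\sigma^{k+1}=0$ we have $s(\xi)\sigma^k=0$. So $w_j$ annihilates the image of $s$, and by skew-symmetry $s(w_j)=0$. Thus $w_j$ defines maps of complexes $\cO_U\to W\otimes K_U$ and $W\to K_U[-1]$.

All these expressions are $\cO_U$-linear in each $\lambda_j$. So $\Pi$ is a homotopy between the map
$$P\otimes\id_W\colon\Omega_U^{\otimes h}\otimes W\to K_U\otimes W$$
and a sum $\sum_j(f_j+g_j)$ of maps of complexes of the following shape. The map $f_j$ begins by contracting the $j$-th factor $\Omega_U$ with $W$ by means of $W\to T_U$. The map $g_j$ leaves the $j$-th factor alone until the last step, in which it sends it to $W$ by means of $\Omega_U[-1]\to W$. Now compose with $\lambda^{\otimes h}\colon\cO_U\to\Omega_U^{\otimes h}[h]$. By the first assumption the terms $f_j$ vanish after composition with $\alpha$. By the second, the terms $g_j$ vanish after composition with $\beta$.
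\end{proof}

\begin{proposition}\label{change}
If $C$ is reduced then $\mu(\delta_x)^k\ne0$ in $H^{2k}(B,\cO_B)$ for every $x\in X\setminus C$.
\end{proposition}

\begin{proof}
Set $\lambda=\mu(H)\in H^1(B,\Omega_B)$ and $P=\lambda^h\sigma^k\in H^h(B,K_B)$. The main step is the following lemma.

\begin{lemma}\label{anomaly}
If $y$ is a smooth point of $C$ then $P\cdot\mu(\delta_y)$ vanishes on $U$.
\end{lemma}

\begin{proof}
Let $\kappa=K_X|_C$. The extension $0\to\kappa\to\kappa(y)\to\CC_y\to0$ and evaluation at $y$ give morphisms
$$\CC_y[-1]\to\kappa\to\CC_y.$$
Their composition is the class of the extension given by the length $2$ subscheme of $C$ at $y$. So it is a non-zero vector $v_1\in T_yX$, which we complete to a basis $v_1,v_2$. Applying $\Phi_{\cA}$ and (\ref{cone}) we obtain over $U$ a factorization of $a_1=\Phi_{\cA}(v_1)$ as
$$\cA_y[-1]\stackrel{\alpha}{\longrightarrow}W\stackrel{\beta}{\longrightarrow}\cA_y.$$
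Since $\ch_2(\cA)=-\Delta(\cE)$, Lemma \ref{trace} gives $\mu(\delta_y)\doteq\tr(a_1a_2)$ with $a_2=\Phi_{\cA}(v_2)$. So it is enough to check the two assumptions of Lemma \ref{pfaffian}, as they imply $Pa_1=0$.

On $U\times X$ write the traceless Atiyah class of $\cE$ as $a'+a''$, where $a'\in H^1(\cA\otimes p^*\Omega_U)$ and $a''\in H^1(\cA\otimes q^*\Omega_X)$. The class $a'$ induces the Kodaira--Spencer isomorphism $T_U\to\Phi_{\cA}(\cO_X)[1]$. Regard $H$ as a class in $H^1(X,\Omega_X)$ and put
$$\psi=a''\cdot q^*H\in H^2(U\times X,\cA\otimes q^*K_X).$$
Since $\Delta(\cE)\doteq\tr((a'+a'')^2)$, we have $\lambda\doteq p_*\tr(a'\psi)$. In other words, up to a constant $\lambda$ corresponds to $\psi$ under the isomorphism $\Omega_U[-1]=\Phi_{\cA}(K_X)$. Dually, $\lambda\colon T_U\to\cO_U[1]$ is obtained by applying $Rp_*$ to the pairing $\cA\to q^*K_X[2]$ with $\psi$ and integrating over $X$. In particular, it factors through $\Phi_{\cA}$ applied to $H\colon\cO_X[1]\to\Omega_X[2]$.

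So the first composition in Lemma \ref{pfaffian} factors through $\Phi_{\cA}$ applied to
$$\CC_y[-1]\to\kappa\to\cO_X[1]\to\Omega_X[2].$$
This is zero, because $\Ext^3(\CC_y,\Omega_X)=0$. The second composition is, up to a constant, the restriction of $\psi$ to $U\times\{y\}$. This is zero, because $q^*H$ restricts to zero there.
\end{proof}

Let $w\in H^{2k-2}(B,\cO_B)$ be a product of $k-1$ classes from $\mu(H^2(X,\cO_X))$. The set $M(c)\setminus U$ has dimension at most $n-h-3=2k-3$. So every irreducible component of $B\setminus U$ has a resolution whose map to $M(c)$ factors through a smooth projective variety of dimension less than $2k-2$. Since $\mu$ commutes with pull-back, $w$ vanishes on this resolution. By Lemmas \ref{support} and \ref{anomaly} we get
\begin{equation}\label{vanish}
P\cdot\mu(\delta_y)\cdot w=0
\end{equation}
for every smooth point $y$ of $C$.

As $C$ is reduced, a holomorphic $2$-form vanishing at all smooth points of $C$ is a multiple of $\theta$. So the classes $\delta_y$ span the annihilator of $\theta$ in $H^2(X,\cO_X)$. This is a hyperplane that does not contain $\delta_x$. Hence we can write $\bar\theta=t\delta_x+\sum t_i\delta_{y_i}$, and (\ref{vanish}) gives
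$$t^k\int_BP\cdot\mu(\delta_x)^k=\int_BP\cdot\mu(\bar\theta)^k=\int_B\lambda^h\sigma^k\bar\sigma^k.$$
By Theorem \ref{known} the class $\lambda$ is represented by a semipositive $(1,1)$-form that is positive on a dense open set. Since $\sigma^k$ is a non-zero holomorphic $2k$-form, the last integral is positive. Therefore $\mu(\delta_x)^k\ne0$.
\end{proof}

\subsection{Proof of existence of semistable sheaves}

\begin{theorem}\label{general}
Let $\theta$ be a non-zero holomorphic $2$-form on $X$ with divisor of zeros $C$. Assume that $C$ is reduced, or that $\bar\theta=\delta_x$ in $H^2(X,\cO_X)$ for some $x\in X$. Then $d(c_0)\equiv h(C)\pmod 2$ for every integer $c_0$. If $d(c_0)\ge h(C)$, then for every ample divisor $H$ there exists a slope $H$-semistable torsion free sheaf of rank $r$ with determinant $L$ and second Chern class $c_0$.
\end{theorem}

\begin{proof}
Choose $c\ge c_0$ as in Subsection \ref{setup} and put $j=c-c_0$. By Lemma \ref{rank} we have $d(c)-h=2k$, so
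$$d(c_0)-h=2(k-jr).$$
This proves the congruence. There is a point $x$ such that $\mu(\delta_x)^k\ne0$ on $B$. If $C$ is reduced this is Proposition \ref{change}, and if $\bar\theta=\delta_x$ it follows from $\sigma^k\ne0$ by conjugation. If $d(c_0)\ge h$ then $k\ge jr$, so we can apply Proposition \ref{descent} $j$ times. The result is a family, over a non-empty base, of sheaves with second Chern class $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $K_X$ is trivial then $C$ is empty and $h(C)=0$. Otherwise take a smooth connected curve $C\in|K_X|$ of genus at least $2$. By adjunction $K_X|_C$ is a theta characteristic, so $h(C)\le1$ by Theorem \ref{curve} below. Since $d(c)$ and $h(C)$ have the same parity, $d(c)\ge0$ implies $d(c)\ge h(C)$, and Theorem \ref{general} applies. If $r$ and $LH$ are coprime then slope semistable sheaves are slope stable, which gives the last assertion.
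\end{proof}

Take the least $c$ with $d(c)\ge0$ and pass to the double dual, which does not increase the discriminant. Together with Bogomolov's inequality this gives the following corollary.

\begin{corollary}
Let $X$ be as in Theorem \ref{main}. For all $r\ge2$, $L$ and $H$ there is a slope $H$-semistable vector bundle $E$ of rank $r$ with determinant $L$ such that
$$0\le\Delta(E)<(r^2-1)\chi(\cO_X)+2r.$$
\end{corollary}

\begin{remark}
Theorem \ref{general} applies to every surface with $p_g>0$: take $x$ outside of the base locus of $|K_X|$ and let $\theta$ be the conjugate of $\delta_x$. So on any such surface the bound on $c$ can be chosen independently of $H$. We do not compute $h(C)$ for singular $C$, and this is the only reason for the smoothness assumption in Theorem \ref{main}.
\end{remark}

\begin{remark}
\begin{enumerate}
\item On a K3 or abelian surface every stable sheaf satisfies $d(c)=\dim\Ext^1(E,E)_0\ge0$. So there the bound is optimal whenever $r$ and $LH$ are coprime.
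\item Theorem \ref{main} does not extend to all surfaces. On $\PP^2$ take $r=5$, $L=\cO(-1)$ and $c=3$, so that $d(c)=2$. A slope semistable sheaf $E$ with these invariants would have $h^0(E)=h^2(E)=0$ and $\chi(E)=1$, which is impossible.
\item If $r$ and $LH$ are not coprime, the sheaves that we obtain need not be stable. In particular, if $L$ is an $r$-th power then the theorem gives nothing beyond twisted sums of ideal sheaves.
\end{enumerate}
\end{remark}

\section{Appendix: adjoint bundles twisted by a theta characteristic}

Here we prove the statement on curves that was used for Theorem \ref{main}. In rank $2$, results of this kind appear in the work of W.~Oxbury and of O'Grady. Our argument adapts the idea behind the theorem of Laumon, Faltings and Ginzburg that the global nilpotent cone is isotropic (see \cite{Gin}).

Let $C$ be a smooth connected projective curve of genus $g\ge2$ and let $\kappa$ be a line bundle with $\kappa^2\simeq K_C$. Put $\gamma=\deg\kappa=g-1$ and $e=h^0(\kappa)$. Note that $e\le\gamma$.

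Let $T$ be a smooth irreducible variety parametrizing stable bundles $G$ of rank $r$ and of a given degree on $C$, with bijective Kodaira--Spencer maps. Shrinking $T$, we can assume that $h^0(\ad G\otimes\kappa)$ has a constant value $h_T$. Then the pairs $(G,\phi)$ with $\phi\in H^0(\cEnd G\otimes\kappa)$ form a vector bundle $Y\to T$ of rank $h_T+e$. The characteristic polynomial defines a morphism
$$\chi_Y\colon Y\to\bigoplus_{j=1}^rH^0(C,\kappa^j).$$

\subsection{Bounding the fibers of the characteristic polynomial}

Recall that the conjugacy class $O$ of a matrix $\phi$ carries the Kirillov--Kostant symplectic form, given by $\omega([A,\phi],w)=\tr(Aw)$. We use the following fact (see \cite[Theorem 3.3.7 and Proposition 1.3.30]{CG}). The upper triangular matrices in $O$ with a prescribed diagonal form an isotropic subvariety, so $\omega$ pulls back to zero on any smooth variety mapping to it.

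\begin{proposition}\label{fiber}
Let $Y'$ be an irreducible component of a fiber of $\chi_Y$. If the corresponding polynomial has $m$ distinct roots over a general point of $C$, then
$$\dim Y'\le\dim T-\binom m2\gamma.$$
\end{proposition}

\begin{proof}
Give $Y'$ the reduced structure. We may replace it by a dense open subset, so we assume that it is smooth. Let $(\cG,\Phi)$ be the universal pair on $Y'\times C$. Choose a finite cover $\pi\colon\tilde C\to C$ by a smooth connected curve on which the polynomial splits. Over the generic point of $Y'\times\tilde C$ there is a complete $\Phi$-invariant flag. It extends over the curve $\tilde C_{\CC(Y')}$, so after shrinking $Y'$ it extends to a flag of subbundles on $Y'\times\tilde C$. In a local frame adapted to this flag $\Phi$ is upper triangular, and its diagonal does not depend on the point of $Y'$.

Let $y=(G,\phi)$ be a general point of $Y'$ and put $\fg=\cEnd G$. Let $\fl\subset\fg\otimes\kappa$ be the subsheaf generated by $[\fg,\phi]$ and by the derivatives $\partial_u\Phi$ for $u\in T_yY'$, computed in local frames of $\cG$. A change of frame changes $\partial_u\Phi$ by a section of $[\fg,\phi]$. So $\fl$ is well defined, and $\pi^*\fl$ can be computed in frames adapted to the flag.

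The Jordan type of $\Phi$ is constant on a dense open subset of $Y'\times\tilde C$. So for general $z\in\tilde C$ the matrices $\Phi(y',z)$, with $y'$ near $y$, lie in one conjugacy class. It follows that $\fl$ agrees with $[\fg,\phi]$ at the generic point of $C$. In particular, $\rk\fl\ge m(m-1)$, and $\omega$ is a non-degenerate rational form on $\fl$ with values in $\kappa$.

We claim that this form is regular. This can be checked on the generators of $\pi^*\fl$ in an adapted frame. The values $\omega([A,\phi],w)=\tr(Aw)$ are regular, and $\omega(\partial_u\Phi,\partial_v\Phi)=0$ by the isotropy recalled above. So we have an injection $\fl\to\fl^*\otimes\kappa$. Hence $2\deg\fl\le\gamma\rk\fl$, and
$$\chi(\fl)=\deg\fl-\gamma\rk\fl\le-\binom m2\gamma.$$

First order deformations of $(G,\phi)$ are classified by $\HH^1(\fg\to\fg\otimes\kappa)$. The Kodaira--Spencer map from $T_yY$ to this space is injective, by the choice of $T$ and because $G$ is simple. By the definition of $\fl$, its restriction to $T_yY'$ lands in the image of $\HH^1(\fg\to\fl)$. The complex $\fg\to\fl$ has $\HH^0=\CC$. It has $\HH^2=0$, since its differential is generically surjective. Therefore
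$$\dim Y'\le1-\chi(\fg)+\chi(\fl)=\dim T+\chi(\fl),$$
which gives the required inequality.
\end{proof}

\subsection{Sections for a general bundle}

\begin{theorem}\label{curve}
For any rank $r$ and any determinant there is a vector bundle $G$ on $C$ with this rank and determinant such that $h^0(C,\ad G\otimes\kappa)\le1$.
\end{theorem}

\begin{proof}
A twist by a line bundle of degree $0$ adjusts the determinant without changing $\ad G$. So it is enough to show that $h_T\le1$.

Factor a general polynomial in the image of $\chi_Y$ over $\CC(C)$. Let $m_1\ge\dots\ge m_l$ be the degrees of its distinct monic irreducible factors. Put $m=\sum m_i$ and let $t$ be the number of $i$ with $m_i\ge2$. By integrality, the coefficients of the factors are regular sections of powers of $\kappa$. We have $h^0(\kappa^2)=\gamma+1$ and $h^0(\kappa^j)=(j-1)\gamma$ for $j\ge3$. There are only finitely many choices for the multiplicities of the factors, so
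$$\dim\chi_Y(Y)\le\sum_{i=1}^l\sum_{j=1}^{m_i}h^0(\kappa^j)=le+t+\gamma\sum_{i=1}^l\binom{m_i}2.$$
Since $\dim Y=\dim T+h_T+e$, Proposition \ref{fiber} gives
$$h_T\le(l-1)e+t-\gamma\sum_{i<j}m_im_j.$$
For $l=1$ we get $h_T\le t\le1$. For $l\ge2$ we have
$$\sum_{i<j}m_im_j\ge\sum_{j=2}^l(m_1+m_j-1)\ge l-1+t.$$
As $e\le\gamma$ and $\gamma\ge1$, in this case we get $h_T\le0$.
\end{proof}

\end{document}
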